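# The efficiency limit of surface plasmon launching by polariton superradiance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohmic loss competes with collective emission when an emitter ensemble launches a surface plasmon polariton (SPP). We show that the optimal launching efficiency is a geometric mean, over the SPP line shape, of the wave-number-resolved branching ratio into the SPP. The formula uses the full Green's tensor of a planar structure and covers all control protocols and any number of excitations. It is exact for arrays and brackets the optimum for random layers. For graphene with quality factor $Q$, we prove that a timed-Dicke state with an exponential envelope on a randomly filled lattice emits into a single SPP mode with error $O(Q^{-1/2}\ln^2Q)$, including multiple scattering and dipole-dipole interactions. At fixed intrinsic emitter loss, no protocol improves this exponent.

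---

Surface plasmon polaritons (SPPs) have larger wave numbers than free photons of the same frequency, so a plane wave cannot excite them on a flat surface. Zhang, Zhang and Mølmer proposed to supply the missing momentum with an emitter ensemble [1]. Optical $\pi$-pulses write the SPP wave vector into a timed-Dicke state [2], which then emits a directional SPP. Similar control of spin-wave momentum has since been demonstrated with atoms in free space [3]. The theory of Ref. [1] and its recent extension [4] keep the SPP pole of the Green's tensor and use a Gaussian structure factor. They describe the decay and the emission pattern, but do not determine how likely the SPP is to leave the ensemble before it is absorbed.

Efficiency limits are known in neighboring problems. Dias and García de Abajo bounded the conversion of light into polaritons by a small scatterer [5]. For ensembles in lossless media, the optimal retrieval error falls inversely with the optical depth [6]. Ordered arrays can do better [7], and several layers can suppress unwanted diffraction orders [8]. On a lossy surface, however, emitters far from the edge of the ensemble contribute little, and the optical depth cannot be increased at will.

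In this Letter, we solve the optimization for a lossy surface in closed form, and we give a modified timed-Dicke scheme with nearly optimal scaling. The upper bounds use passivity and duality, which are standard tools for photonic limits [9]. The closed form comes from Szegő's extremal theorem [10].

*Preparation of $|\psi_\mu\rangle$*—Identical emitters sit at height $z$ above a planar structure, at positions $\mathbf r_a=(x_a,y_a)$ with $x_a\le0$. They are to launch an SPP of wave number $k_0$ toward $x>0$. Each has a ground state $|g\rangle$, a radiating state $|s\rangle$ and a metastable state $|e\rangle$. We replace the uniform state of Ref. [1] by

$$
|\psi_\mu\rangle\propto\sum_a e^{(\mu+ik_0)x_a}\,|e_a\rangle\bigotimes_{a'\ne a}|g_{a'}\rangle . \tag{1}
$$

The scheme has three steps.

1. One excitation is written by the heralded method [1,2], with a beam amplitude proportional to $e^{\mu x}$ across the ensemble.
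2. The pulse train of Ref. [1] imprints the phase. We use its variant between two metastable levels, because phase mismatch does not suppress individual decay in a disordered layer.
3. A weak, uniform, far-detuned field couples $|e\rangle$ to $|s\rangle$ and releases the excitation. Its wave vector is counted in $k_0$.

We take the first two steps as ideal. Before analyzing the third, we find the limit that any scheme must obey.

*Emitter-SPP Coupling*—We use the quantized field of an absorbing medium [11] and the rotating-wave approximation. Let $g(\mathbf k,\omega)$ be the in-plane Fourier transform of

$$g_{aa'}=\mu_0\omega^2\,\mathbf d^*\!\cdot\mathbf G(\mathbf r_a,\mathbf r_{a'},\omega)\cdot\mathbf d/\hbar .$$

We assume that $\Im g$ is bounded and continuous and decays exponentially at large wave number. A single emitter loses amplitude to the field at the rate $\Gamma=\int\Im g\,d^2k/(2\pi)^2$. It also has its own flat reservoir, which gives an intrinsic amplitude decay rate $\gamma>0$.

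A *protocol* consists of any initial state of the emitters and auxiliary systems, and any time-dependent Hamiltonian acting on them. The field and the reservoirs start in vacuum. Their Heisenberg equations are linear and are driven by the operators $\sigma_a=|g_a\rangle\langle s_a|$. Hence, for the initial state $|\Psi\rangle$, the numbers of emitted quanta are fixed by the Hilbert-space vectors

$$
p_a(\omega)=\int dt\,e^{i\omega t}\sigma_a(t)|\Psi\rangle,\qquad \hat p(\mathbf k,\omega)=\sum_a p_a(\omega)e^{-i\mathbf k\cdot\mathbf r_a}.
$$

The mean number emitted into all channels is

$$
\mathcal N=2\int\frac{d\omega}{2\pi}\Big[\gamma\sum_a\|p_a\|^2+\int\frac{d^2k}{(2\pi)^2}\,\Im g\;\|\hat p\|^2\Big]. \tag{2}
$$

This requires neither a Markov approximation nor weak excitation.

At given $(k_y,\omega)$, the SPP is a simple pole at $k_x=\xi=k_0+i\kappa$ with $\kappa>0$. Its contribution to the field in $x>0$ is proportional to $\hat p(\xi,k_y,\omega)e^{i\xi x}$. We define the coupling $u>0$ so that this wave carries $2u^2\|\hat p(\xi,k_y,\omega)\|^2$ quanta across $x=0$ per $d\omega\,dk_y/(2\pi)^2$. For a prescribed, normalized beam $\chi(k_y,\omega)$, the launching efficiency is

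$$
\eta=\frac{\|\mathcal A\|^2}{\mathcal N},\qquad 
\mathcal A=\sqrt2\int\frac{d\omega\,dk_y}{(2\pi)^2}\,\chi^*\,u\,\hat p(\xi,k_y,\omega). \tag{3}
$$

As usual for a lossy mode, $\eta$ refers to the pole term extrapolated to $x=0$, and it can slightly exceed one. In Methods we relate it, with an error bound, to the probability of finding a graphene SPP at a distance $D$. We state the results for a collimated, narrow-band beam.

*Optimal Launching Efficiency*—Fix the carrier $(k_y,\omega)$ and write $k$ for $k_x$. For an emitter density $n$, define the SPP line $L$ and the average over its shape by

$$
L(k)=\frac{2\kappa n u^2}{|k-\xi|^2},\qquad 
\langle F\rangle=\frac\kappa\pi\int_{-\infty}^{\infty}\frac{F(k)\,dk}{|k-\xi|^2}. \tag{4}
$$

If $W(k)$ is the total dissipation rate at wave number $k$, then $L/W$ acts as a branching ratio. Its geometric mean is

$$
\boxed{\;\eta[W]=\exp\big\langle\ln(L/W)\big\rangle\;} \tag{5}
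$$

Our main result consists of three statements, proved in Secs. A–C of the Supplemental Material. The symbol $\mathbb E$ denotes the average over emitter positions, and the total number of emitters is finite but unrestricted.

**(i)** For any distribution of positions with mean density at most $n$, every protocol satisfies

$$
\mathbb E\,\eta\le\eta[\gamma+n\Im g]. \tag{6}
$$

The protocol may know the positions and address each emitter.

**(ii)** A Poisson layer of density $n$, with couplings given by one fixed function of position, releases a single quantum with $\mathbb E\,\eta$ arbitrarily close to, or above,

$$
\eta[\gamma+\Gamma+n\Im g]. \tag{7}
$$

Thus Eq. (6) is sharp in the continuum limit, where $\Gamma\to0$ at fixed $n\Im g$.

**(iii)** For a square array with spacing $b$, first row at $x=0$, density $n=b^{-2}$ and reciprocal vectors $\mathbf K$, the supremum over all protocols is exactly

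$$
\eta_{\rm arr}=\frac{2\kappa b}{1-e^{-2\kappa b}}\;\eta\Big[\gamma+n\sum_{\mathbf K}\Im g(\mathbf k+\mathbf K)\Big]. \tag{8}
$$

These formulas include quenching, radiation, backward SPPs and all diffraction orders. A loss channel far from $k_0$ enters only through its logarithm, because the optimal source suppresses it by interference.

*Launching on Graphene*—If $n\Im g$ is replaced by the single line $L$, and $w$ denotes $\gamma$ in Eq. (6) or $\gamma+\Gamma$ in Eq. (7), the mean is elementary:

$$
\eta_C=\frac{\sqrt{1+C}-1}{\sqrt{1+C}+1},\qquad C=\frac{2nu^2}{\kappa w}. \tag{9}
$$

Here $C$ is the optical depth per SPP attenuation length. For a Drude sheet at $k_y=0$, with $Q=k_0/\kappa$ and $\zeta=k_0z$, the full result obeys (Sec. D)

$$
-\frac{\sqrt C+\zeta C/Q}{Q^2}\;\le\;\ln\frac{\eta_C}{\eta[w+n\Im g]}\;\le\;\frac{e^{2\zeta}}{Q^2}\Big(\sqrt C+\frac{C}{(e\zeta)^2}\Big). \tag{10}
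$$

At fixed geometry and emitter parameters, $C\propto Q$, and the error is $2/\sqrt C+O(1/Q)$. For the density, height and graphene parameters of Ref. [1], Eq. (7) exceeds $0.87$ (see Methods).

An array escapes this scaling when its intrinsic loss is negligible. Suppose that $|k_0\hat{\mathbf x}+\mathbf K|\ne k_0$ for all $\mathbf K\neq0$. Taking $\gamma\to0$ and then $Q\to\infty$ gives

$$
\ln\eta_{\rm arr}=-2\kappa\ell+o(\kappa), \tag{11}
$$

with a length $\ell$ that is independent of $Q$ and is given in Sec. D. The SPP behaves as if created with certainty at $x=-\ell$. The deviation from unity is $O(1/Q)$ at any such spacing, however many diffraction orders are open.

*Evolution of $|\psi_\mu\rangle$*—The choice of Eq. (1) is easiest to understand in the envelope approximation. This keeps only the forward SPP, with group velocity $v$, and treats $w$ as an independent loss. The envelopes $E$, $P$ and $S$ of the SPP, of $|s\rangle$ and of $|e\rangle$ obey

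$$
\begin{aligned}
(\partial_t+v\partial_x+v\kappa)E&=i\varpi P,\\
(\partial_t+w)P&=i\varpi E+i\Omega S,\qquad \partial_tS=i\Omega P,
\end{aligned} \tag{12}
$$

where $\varpi^2=2vnu^2$ and $\Omega$ is the readout field. On $x\le0$, the profile $e^{\mu x}$ is preserved, so $\partial_x$ may be replaced by $\mu$. The equations then close at any coupling strength. They describe one atom in a cavity with output rate $v\mu$ and internal loss rate $v\kappa$. Slow readout gives

$$
\eta=\frac{\mu}{\mu+\kappa}\,\frac{C}{C+1+\mu/\kappa}, \tag{13}
$$

which reaches $\eta_C$ at $\mu=\kappa\sqrt{1+C}$. This last optimization is known from cavity photon sources [12]. Exponential spin waves have also been used to approximate optimal modes in lossless media [13].

A uniform amplitude, as in Ref. [1], does worse. In the same model and with slow readout, its error is at least $3(2\pi C)^{-1/3}[1+o(1)]$ for every density profile bounded by $n$ (Sec. F).

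Our second result does not rely on the envelope approximation. Take a square lattice with $k_0b<\pi$ above graphene, and occupy each site independently with probability $f\in(0,1]$. Choose $\mu=k_0Q^{-1/2}$, and let the ensemble be a long strip of width $X\simeq\mu^{-1}\ln Q$. Let $P_D$ be the probability that the three-step scheme delivers the excitation to one prescribed SPP mode beyond $x=D>0$. As $Q\to\infty$ with the other parameters fixed,

$$
1-\mathbb E\,P_D=O\big(Q^{-1/2}\ln^2Q\big). \tag{14}
$$

The proof in Sec. E includes all orders of multiple scattering, the nonresonant part of the Green's tensor and the direct dipole-dipole interaction. It also shows that every protocol on this lattice has an error of at least a constant times $Q^{-1/2}$.

*Conclusions and Discussions*—We have expressed the optimal efficiency of collective SPP launching as one integral over the Green's tensor. Statements (i)–(iii) use no property specific to graphene, so they also apply to metal films and other surface polaritons. For graphene, an exponential envelope and a uniform readout field reach the optimal scaling up to a factor $\ln^2Q$.

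Our protocol for the exact optimum needs a lossless auxiliary mode and couplings structured on the SPP wavelength. The three-step scheme needs neither, although its envelope can be narrower than an optical wavelength. We have treated a single emitter layer. For individually addressed random layers with $\Gamma\gg\gamma$, the gap between Eqs. (6) and (7) remains open.

## Methods

We use the nonretarded Drude sheet of Ref. [1], with relaxation time $\tau$ and dipoles normal to the sheet. Its reflection coefficient is $k/(k-q)$, where now $k=|\mathbf k|$ and

$$q=k_0(1+i/Q),\qquad k_0=\frac{\hbar\omega^2}{2\alpha cE_f},\qquad Q=\omega\tau .$$

With $B=d^2/2\epsilon_0\hbar$, the reflected field gives

$$
g(\mathbf k)=\frac{Bk^2e^{-2kz}}{k-q},\qquad 
\Im g=|\mathbf m|^2,\qquad 
\mathbf m(\mathbf k)=\frac{\sqrt{B\kappa}\;\mathbf k\,e^{-kz}}{k-q}. \tag{15}
$$

The direct interaction, $-B/2\pi r^3$, is real. The vector $\mathbf m$ is proportional to the field in the sheet, and $\sqrt2\sum_a\mathbf m(\mathbf r-\mathbf r_a)p_a$ is the amplitude for absorption at $\mathbf r$.

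At $k_y=0$ we have $\xi=q$. For $x>0$, rotating the two half-lines of the $k_x$ integral onto the imaginary axis gives

$$
m_x(x)=i\sqrt{B\kappa}\,\Big[qe^{-qz}e^{iqx}+\frac1\pi\int_0^\infty dt\;te^{-tx}\,\frac{t\cos tz-q\sin tz}{q^2+t^2}\Big]. \tag{16}
$$

The pole term gives $u^2=B|q|^2e^{-2\zeta}/2$.

An SPP that passes $x=D$ ends up in the normalized reservoir mode $\chi_D(x)=\sqrt{2\kappa}\,e^{iq(x-D)}\theta(x-D)$. The overlap of $\chi_D$ with $m_x(x-x')$ is $ue^{iq(D-x')}$, up to a constant phase, plus a remainder. Since $|q\pm it|\ge k_0$, the modulus of the remainder is at most

$$
\frac{4u\,e^{\zeta}(1+|q|z)}{\pi Q\,[k_0(D-x')]^3}. \tag{17}
$$

Our derivations apply equally to this exact overlap. Call the resulting value $\eta_D$. Its square root is a norm of the overlap function (Sec. B), and $W\ge w$. The triangle inequality therefore gives

$$
\big|\sqrt{\eta_D}-e^{-\kappa D}\sqrt\eta\big|\le\delta,\qquad 
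\delta^2=\frac{8\,C\,e^{2\zeta}(1+|q|z)^2}{5\pi^2Q^3(k_0D)^5}. \tag{18}
$$

For an array, $w=\gamma$ and $\delta^2$ gains a factor $1+5b/D$.

Reference [1] considers $\hbar\omega=E_f=0.5$ eV, $\tau=0.5$ ps, $z=10$ nm and $n=0.01\ \mathrm{nm}^{-2}$. Then $k_0=0.174\ \mathrm{nm}^{-1}$, $Q=380$ and $\zeta=1.74$. Equation (15) gives $\Gamma\le\frac B2\max_kk^3e^{-2kz}<1.04\,k_0u^2$. For $\gamma\le0.01\,\Gamma$, it follows that $C>235$. At $C=235$ we have $\eta_C>0.877$, and the right side of Eq. (10) is below $0.006$. Since Eq. (7) increases with $C$, it exceeds $0.87$. One SPP wavelength from the edge, $\delta<10^{-3}$.

## Supplemental Material

### A. The Extremal Problem

Let $W$ be bounded above and bounded away from zero. For $\varphi\in L^2(-\infty,0]$, let $\hat\varphi(k)=\int\varphi(x)e^{-ikx}dx$. These transforms form the Hardy space of the upper half-plane. Szegő's result [10] takes the form

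$$
\sup_\varphi\frac{|\hat\varphi(\xi)|^2}{\int W|\hat\varphi|^2\,dk/2\pi}=\frac{e^{-\langle\ln W\rangle}}{2\kappa}. \tag{S.1}
$$

We recall its proof. The outer function

$$
\mathcal O(k)=\exp\Big[\frac1{2\pi i}\int\Big(\frac1{t-k}-\frac t{1+t^2}\Big)\ln W(t)\,dt\Big]
$$

and its inverse are bounded and analytic in the upper half-plane. It satisfies $|\mathcal O|^2=W$ on the real axis and $\ln|\mathcal O(\xi)|^2=\langle\ln W\rangle$. Hence $F=\mathcal O\hat\varphi$ ranges over the whole Hardy space. The Cauchy–Schwarz inequality gives $2\kappa|F(\xi)|^2\le\int|F|^2dk/2\pi$, with equality for $F\propto1/(k-\xi^*)$. This proves Eq. (S.1) and identifies the optimal source,

$$\hat\varphi(k)\propto\frac1{\mathcal O(k)(k-\xi^*)}.$$

Poisson's formula also gives

$$
\langle\ln[(k-k_0)^2+a^2]\rangle=\ln(\kappa+a)^2\qquad(a>0). \tag{S.2}
$$

Thus $e^{\langle\ln L\rangle}=nu^2/2\kappa$, and $nu^2$ times Eq. (S.1) equals $\eta[W]$.

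For periodic $W$ and $\hat\varphi(k)=\sum_{j\ge0}\varphi_je^{ikjb}$, the same argument applies in the unit disk, at the point $e^{i\xi b}$. The Poisson kernel there is the periodized weight of Eq. (4), so

$$
\sup_\varphi\frac{|\hat\varphi(\xi)|^2}{\int_{-\pi/b}^{\pi/b}W|\hat\varphi|^2\,dk/2\pi}=\frac{b\,e^{-\langle\ln W\rangle}}{1-e^{-2\kappa b}}. \tag{S.3}
$$

Both bounds extend to vector-valued $\varphi$ by summing over components.

### B. Upper Bounds for All Protocols

Write $\mathcal A=\sqrt2\int\frac{d\omega}{2\pi}\sum_aU^*(\mathbf r_a,\omega)\,p_a(\omega)$, where

$$
U(\mathbf r,\omega)=\int\frac{dk_y}{2\pi}\,\chi\,u\,e^{i\xi^*x+ik_yy},\qquad x\le0 .
$$

Let $T$ be the operator with symbol $\gamma+n\Im g$, restricted to functions supported in the half-plane. It is bounded and $T\ge\gamma$, so we may define $\psi=T^{-1}U$.

The equation $U=T\psi$ holds almost everywhere. Because the mean density is bounded, it holds at every emitter with probability one. Therefore

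$$
\mathcal A=\sqrt2\int\frac{d\omega}{2\pi}\Big[\gamma\sum_a\psi^*(\mathbf r_a)p_a+n\int\frac{d^2k}{(2\pi)^2}\,\Im g\;\hat\psi^*\hat p\Big].
$$

The Cauchy–Schwarz inequality and Eq. (2) now give

$$
\eta\le\int\frac{d\omega}{2\pi}\Big[\gamma\sum_a|\psi(\mathbf r_a)|^2+n^2\int\frac{d^2k}{(2\pi)^2}\,\Im g\,|\hat\psi|^2\Big]. \tag{S.4}
$$

The right side does not depend on the protocol. Since $\mathbb E\sum_a|\psi(\mathbf r_a)|^2\le n\|\psi\|^2$, its mean is at most

$$
n\int\frac{d\omega}{2\pi}\,(U,T^{-1}U)=\int\frac{d\omega\,dk_y}{(2\pi)^2}\,|\chi|^2\,\eta[\gamma+n\Im g]. \tag{S.5}
$$

For the equality, we diagonalize $T$ in $k_y$, use $(U,T^{-1}U)=\sup_\varphi|(U,\varphi)|^2/(\varphi,T\varphi)$, and apply Eq. (S.1). Concentrating $\chi$ at the carrier proves (i).

For the array, $\hat p$ is periodic in $\mathbf k$. Folding Eq. (2) into the Brillouin zone gives

$$
\mathcal N=\frac2n\int\frac{d\omega}{2\pi}\int_{\rm BZ}\frac{d^2k}{(2\pi)^2}\Big[\gamma+n\sum_{\mathbf K}\Im g(\mathbf k+\mathbf K)\Big]\|\hat p\|^2 .
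$$

Take $\chi$ supported within one zone. Equation (S.3) at each $(k_y,\omega)$, followed by the Cauchy–Schwarz inequality in Eq. (3), gives $\eta\le\eta_{\rm arr}$ in the collimated, narrow-band limit. Vacancies only force some $p_a$ to vanish, so this bound also covers partly filled arrays.

### C. Attaining the Bounds

Put one quantum in a lossless mode $c$, shift the emitter frequency $\omega_{sg}$ by $\Delta$, and apply the Hamiltonian

$$
H/\hbar=\omega_cc^\dagger c+\varepsilon\sum_a(\varphi_a\sigma_a^\dagger c+{\rm h.c.}).
$$

For a finite ensemble, the exact single-excitation amplitudes are

$$
p=\varepsilon\,c(\omega)\,\mathcal R\varphi,\qquad 
c(\omega)=\frac{i}{\omega-\omega_c-\varepsilon^2\varphi^\dagger\mathcal R\varphi},
$$

where $\mathcal R=[\omega-\omega_{sg}-\Delta+i\gamma+g(\omega)]^{-1}$ and $g$ is the matrix $g_{aa'}$.

Since $\gamma>0$, we have $\Im(\varphi^\dagger\mathcal R\varphi)<0$. As $\varepsilon\to0$, the quantum is therefore released completely into a narrow Lorentzian line. We tune $\omega_c$ and $\varepsilon$ to match the prescribed center and width. As $\Delta\to\infty$, the vector $\mathcal R\varphi$ becomes parallel to $\varphi$. The efficiency thus approaches

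$$
\frac{\big|\sum_aU^*(\mathbf r_a)\varphi_a\big|^2}{\varphi^\dagger(\gamma+\Im g)\varphi}, \tag{S.6}
$$

where $U$ now contains only the normalized transverse profile of the beam.

For the array, take the maximizer of Eq. (S.3) at each $k_y$, weighted by $\chi$, and truncate it to a sufficiently large finite set of sites. This completes the proof of (iii).

For a Poisson layer, set $\varphi_a=\varphi(\mathbf r_a)$ with $\varphi$ of compact support. Campbell's formulas give

$$
\mathbb E\sum_aU^*\varphi_a=n(U,\varphi),\qquad 
\mathbb E\Big|\sum_a\varphi_ae^{-i\mathbf k\cdot\mathbf r_a}\Big|^2=n^2|\hat\varphi|^2+n\|\varphi\|^2 .
$$

The mean denominator of Eq. (S.6) is therefore $n(\varphi,(T+\Gamma)\varphi)$. Using $\mathbb E(|Z|^2/V)\ge|\mathbb EZ|^2/\mathbb EV$ for $V\ge0$, the mean efficiency is at least

$$\frac{n|(U,\varphi)|^2}{(\varphi,(T+\Gamma)\varphi)}.$$

Maximizing with Eq. (S.1) proves (ii).

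### D. Derivation of Eqs. (10) and (11)

Set $s=k-k_0$, $a=\kappa\sqrt{1+C}$ and $h(k)=(k/k_0)^2e^{-2(|k|-k_0)z}$. Then $(w+n\Im g)/L=\rho+y$, where

$$
y=\frac{s^2+\kappa^2}{C\kappa^2},\qquad 
\rho=h(k)\,\frac{k_0^2}{|q|^2}\,\frac{|k-q|^2}{\big||k|-q\big|^2}.
$$

Equation (S.2) gives $\langle\ln(1+y)\rangle=-\ln\eta_C$. Hence $\ln(\eta_C/\eta)=\langle\ln[(\rho+y)/(1+y)]\rangle$. By concavity of the logarithm,

$$
\int\ln\rho\;d\nu\;\le\;\ln\frac{\eta_C}{\eta}\;\le\;\int(\rho-1)\,d\nu,\qquad 
d\nu=\frac{C\kappa^3\,ds}{\pi(s^2+\kappa^2)(s^2+a^2)} .
$$

The measure $\nu$ is even in $s$, and $\int s^2d\nu=\kappa(a-\kappa)\le\kappa^2\sqrt C$.

For the upper bound, we use $\rho\le h+\theta(-k)\,h\,|k-q|^2/|k+q|^2$. Since $h(k_0)=1$ and $h''\le2e^{2\zeta}/k_0^2$, Taylor's theorem gives $\int(h-1)d\nu\le e^{2\zeta}\sqrt C/Q^2$. For $k<0$ we have $s^2\ge k_0^2$, so the second term contributes at most $(C/Q^2)\max h$. Finally, $\max h=e^{2\zeta}/(e\zeta)^2$.

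For the lower bound, we use $\ln\rho\ge\ln(k^2/|q|^2)-2z(|k|-k_0)$. The measure $\nu$ is the normalized Lorentzian of width $\kappa$ minus $\kappa/a$ times that of width $a$. Therefore

$$
\int\ln\frac{k^2}{|q|^2}\,d\nu=-\frac\kappa a\ln\frac{k_0^2+a^2}{|q|^2}\ge-\frac{\sqrt C}{Q^2}.
$$

Moreover,

$$
\int(|k|-k_0)\,d\nu=2\int_{k<0}|k|\,d\nu\le\frac{2C\kappa^3}{\pi}\int_0^\infty\frac{t\,dt}{(t+k_0)^4}=\frac{C\kappa^3}{3\pi k_0^2}.
$$

These estimates prove Eq. (10).

For the array with $\gamma\to0$, the ratio $W/L$ tends, as $\kappa\to0$, to

$$
F(k)=(k-k_0)^2\sum_{\mathbf K}\frac{h(|k\hat{\mathbf x}+\mathbf K|)}{(|k\hat{\mathbf x}+\mathbf K|-k_0)^2}.
$$

By assumption, only the term $\mathbf K=0$ is resonant at $k_0$. Near $s=0$ we thus have $\ln(W/L)=h'(k_0)s+O(s^2+\kappa^2)$, and the odd term averages to zero.

Elsewhere, $W/\kappa$ is periodic and uniformly bounded away from zero. It is bounded above by its value at $\kappa=0$, which has finitely many poles per period and hence a locally integrable logarithm. Dominated convergence gives Eq. (11), with

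$$
\ell=-\frac b2+\frac1{2\pi}\,\mathcal P\!\!\int_{-\infty}^\infty\frac{\ln F(k)}{(k-k_0)^2}\,dk .
$$

### E. Derivation of Eq. (14)

All constants below are independent of $Q$. We first let the strip length $Y$ tend to infinity. The couplings are absolutely summable at fixed $Q$, so its ends contribute $o(Y)$. Here $n=f/b^2$, and the rows lie at $x_j=-jb$.

*Comparison with an exponential decay.* In the limit of weak, far-detuned readout, with time rescaled by $(\Omega/\Delta)^2$, the metastable amplitudes obey

$$\dot S=-\mathcal KS,\qquad \mathcal K=\gamma-ig(\omega).$$

The emitted wave function is $\sqrt2\,MS(t)$, where $M^\dagger M=\gamma+\Im g$. For any solution, its time-integrated squared norm equals $\|S(0)\|^2$.

Let $\varphi_a=e^{(\mu+ik_0)x_a}$ on the occupied sites, and define

$$\lambda=\frac{2nu^2}{\mu+\kappa},\qquad R=(\mathcal K-\lambda)\varphi .$$

Duhamel's formula for $S(0)=\varphi$ reads

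$$
S(t)=\varphi e^{-\lambda t}-\int_0^te^{-\mathcal K(t-t')}R\,e^{-\lambda t'}dt'.
$$

The wave function emitted by the second term has norm at most $\|R\|/\lambda$.

Choose the target mode $\sqrt{2\lambda}\,e^{-\lambda t}\chi_D(x)/\sqrt Y$, uniform along the strip. Let $Z$ be the overlap of its spatial part with $M\varphi$. The first term emits a squared norm $\|M\varphi\|^2/\lambda$, of which $|Z|^2/\lambda$ lies in the target mode. Since $\|M\varphi\|^2=\lambda\|\varphi\|^2+\Re(\varphi,R)$, the triangle inequality gives

$$
(1-P_D)\|\varphi\|^2\le\frac2\lambda\Big[\lambda\|\varphi\|^2+\Re(\varphi,R)-|Z|^2\Big]+\frac{2\|R\|^2}{\lambda^2}. \tag{S.7}
$$

*Couplings.* In the radial transform of Eq. (15), split the Bessel function into Hankel functions and rotate both contours onto the imaginary axis. The pole gives an outgoing wave, and the remaining integrals are $O(r^{-4})$. Including the direct interaction, for $r\ge b$,

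$$
g(r)=\tfrac{i}{2}Bq^3e^{-2qz}H_0^{(1)}(qr)+O(r^{-3}). \tag{S.8}
$$

The on-site term is $O(1)$.

We sum Eq. (S.8) over a full row at distance $|x|>0$ by Poisson summation. Only the zeroth order propagates, because $k_0b<\pi$. The row sum of $\mathcal K$ is thus

$$
\frac{2u^2}{b}\,[1+O(\kappa)]\,e^{iq|x|}+O\big((b+|x|)^{-2}\big).
$$

This also holds at $x=0$. There the Hankel series is bounded by summation by parts, since $e^{ik_0b}\ne1$.

*Mean residual.* Condition on a given site in row $j$ being occupied. Row $j$ and the rows behind it give the geometric sum

$$
\varphi_j\sum_le^{-(\mu+\kappa)lb}=\frac{\varphi_j}{(\mu+\kappa)b}+O(1)+O\big(e^{-\mu X}/\mu\big).
$$

Multiplied by $2fu^2/b$, this equals $\lambda\varphi_j+O(1)$. The rows in front give a geometric sum whose ratio tends to $e^{2ik_0b}\ne1$ and whose terms have modulus at most one. That sum is $O(1)$.

The conditional mean of $R_a$ is therefore $O(1)$ at every site. Per unit length of the strip,

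$$
\mathbb E\|\varphi\|^2=\frac n{2\mu}[1+O(\mu)],\qquad \mathbb E(\varphi,R)=O(1/\mu).
$$

*Fluctuations.* The occupations are independent, so the conditional variance of $R_a$ is $f(1-f)\sum_{a'\ne a}|\mathcal K_{aa'}|^2|\varphi_{a'}|^2$, summed over all sites of the strip.

By Eq. (S.8), $|\mathcal K_{aa'}|^2=O(e^{-2\kappa r}/r+r^{-6})$. Its sum over one row is $O(\ln Q)$, and its sum over the strip is $O(X\ln Q)$. Adding the squared means gives, per unit length,

$$
\mathbb E\|R\|^2=O(X)+O(\mu^{-1}X\ln Q)=O\big(Q^{1/2}\ln^2Q\big)\,\mathbb E\|\varphi\|^2 .
$$

*Overlap.* Summing the overlap of Methods over the rows, with the remainder (17), gives

$$
\frac{|\mathbb EZ|}{\sqrt Y}=\frac{nu}{\mu+\kappa}\,[1+O(\mu)].
$$

Hence $\mathbb E|Z|^2\ge|\mathbb EZ|^2=\lambda\,\mathbb E\|\varphi\|^2\,[1+O(Q^{-1/2})]$.

Since $\lambda$ is of order $Q^{1/2}$, the mean of the right side of Eq. (S.7) is $O(Q^{-1/2}\ln^2Q)\,\mathbb E\|\varphi\|^2$. As $Y\to\infty$, the ratio $\|\varphi\|^2/\mathbb E\|\varphi\|^2$ tends to one by the law of large numbers. Because $0\le P_D\le1$, Eq. (14) follows.

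*Converse.* Apply Eq. (8) to the completely filled lattice and drop the terms $\mathbf K\ne0$, which can only raise the bound. Equations (10) and (18) then give $1-P_D\ge2/\sqrt C-O(1/Q)$ for every protocol. Here $C=2u^2/(b^2\kappa\gamma)$ is of order $Q$.

### F. Uniform Timed-Dicke States

Consider Eq. (12) with slow readout and any density profile bounded by $n$. Let $s\in[0,s_0]$ be the amplitude optical depth between a point and the edge, so that $s\le C\kappa|x|$.

Without propagation loss, Gorshkov *et al.* [6] showed that the retrieval efficiency is the quadratic form of an operator $0\le\mathcal I\le1$ with kernel

$$\tfrac12e^{-(s+s')/2}I_0(\sqrt{ss'}).$$

For the normalized constant function $\phi$ on $[0,s_0]$, they found

$$
1-(\phi,\mathcal I\phi)=e^{-s_0}[I_0(s_0)+I_1(s_0)]\simeq\sqrt{2/\pi s_0}.
$$

Propagation loss multiplies the source by $e^{-\kappa|x|}\le e^{-s/C}$. The kernel is positive, so $\eta\le(\phi',\mathcal I\phi')$ with $\phi'=e^{-s/C}\phi$. This quantity is at most both $(\phi,\mathcal I\phi)$ and $\|\phi'\|^2$. An error $O(C^{-1/3})$ therefore requires $s_0$ of order $C^{2/3}$.

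In that range, $\|\phi'-\phi\|=O(C^{-1/3})$. The triangle inequality for the form $1-\mathcal I$ gives

$$
1-\eta\ge\frac{s_0}C+\sqrt{\frac2{\pi s_0}}+O(C^{-1/2}).
$$

The minimum of the first two terms over $s_0$ is $3(2\pi C)^{-1/3}$.
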